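\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem A}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Din}{D_{\mathrm{in}}}
\newcommand{\Dout}{D_{\mathrm{out}}}

\title[Analyticity for the contact process with modified boundary]{Analyticity of the Phase Diagram of the Contact Process with Modified Boundary}
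\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the boundary modified contact process on $\Z$, the infection spreads outwards from the two extreme infected sites at one rate, and everywhere else at another. Andjel and Rolla proved that the critical value of either rate is a continuous, strictly monotone function of the other. We prove that this critical curve is real-analytic, has non-zero slope, and is analytic at infinity as well. We also prove that the survival probability is analytic at every point off the phase boundary. The main estimate holds in any dimension, and shows that the survival probability of the standard contact process on $\Z^d$ is analytic throughout the supercritical phase.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundary modified contact process of Durrett and Schinazi~\cite{DS}. Sites of $\Z$ are healthy or infected, and infected sites recover at rate $1$. The rightmost infected site infects its right neighbor at rate $\lambda_e$, and the leftmost one infects its left neighbor at the same rate. We call these infections \emph{external}. All other infections between neighbors are \emph{internal} and have rate $\lambda_i$. The choice $\lambda_e=\lambda_i$ gives the standard contact process, whose critical value is denoted by $\lambda_c$.

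Write $\theta(\lambda_i,\lambda_e)$ for the probability that the process started from one site never dies out. This function is monotone in each variable~\cite{DS}, and the two critical values are
\[
\lambda_*^e(\lambda_i)=\inf\{\lambda:\theta(\lambda_i,\lambda)>0\},
\qquad
\lambda_*^i(\lambda_e)=\inf\{\lambda:\theta(\lambda,\lambda_e)>0\}.
\]
The phase diagram was determined by Durrett and Schinazi and by Andjel and Rolla.

\begin{known}[\cite{DS,AR}]
If $\lambda_i<\lambda_c$, then $\theta(\lambda_i,\lambda_e)=0$. The function $\lambda_*^e$ is a continuous, strictly decreasing bijection from $[\lambda_c,\infty)$ onto $(1,\lambda_c]$, and its inverse is $\lambda_*^i$.
\end{known}

Since then, Terra~\cite{Te} has shown that the process dies out on the critical curve, and that the process seen from its edge converges when $\lambda_e>\lambda_i\geq\lambda_c$. Heeszel~\cite{He} has obtained the speed and the fluctuations of the edge for $\lambda_i=\lambda_c<\lambda_e$. As far as we know, no regularity of the critical curve beyond Theorem~A has been established.

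Our main result is the following.

\begin{theorem}\label{thm:curve}
The function $\lambda_*^e$ is real-analytic on $(\lambda_c,\infty)$, and its derivative is strictly negative there. It is also analytic at infinity: for large $\lambda_i$ it is given by a convergent series
\[
\lambda_*^e(\lambda_i)=1+\frac{1}{2\lambda_i}+\sum_{k\geq2}\frac{c_k}{\lambda_i^{k}}.
\]
\end{theorem}

The inverse function theorem then gives the corresponding statement for the other parameter.

\begin{corollary}
The function $\lambda_*^i$ is real-analytic on $(1,\lambda_c)$, with strictly negative derivative. At $\lambda_e=1$ it has a simple pole with residue $\frac12$.
\end{corollary}

Let $\cU=\{(\lambda_i,\lambda_e):\lambda_i>\lambda_c,\ \lambda_e>\lambda_*^e(\lambda_i)\}$ be the interior of the survival region. It includes pairs with $\lambda_e>\lambda_i$, for which the process is not attractive. Let $r_t$ be the rightmost infected site of the process started from $\Z_-=\{0,-1,\dots\}$, and let $\alpha(\lambda_i,\lambda_e)=\lim_n\E[r_n]/n$.

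\begin{theorem}\label{thm:theta}
The function $\theta$ is real-analytic on $\cU$. The speed $\alpha$ exists and is real-analytic on an open set containing both $\cU$ and the curve $\{(\lambda_i,\lambda_*^e(\lambda_i)):\lambda_i>\lambda_c\}$.
\end{theorem}

\begin{remark}
The ranges for $\theta$ and for the critical curve cannot be enlarged. Since $\theta$ is positive on $\cU$ and vanishes outside its closure, $\theta$ is analytic at a point if and only if that point is not on $\partial\cU$. The boundary $\partial\cU$ consists of the critical curve and a vertical half-line, which meet at $(\lambda_c,\lambda_c)$. It cannot be an analytic arc at that point, and Theorem~\ref{thm:curve} says that it is one at every other point.
\end{remark}

On the diagonal, Theorem~\ref{thm:theta} says that the survival probability and the edge speed of the standard supercritical contact process on $\Z$ are analytic. The first of these statements extends to all dimensions.

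\begin{theorem}\label{thm:Zd}
For every $d\geq1$, the survival probability of the standard contact process on $\Z^d$ is a real-analytic function of the infection rate on $(\lambda_c(\Z^d),\infty)$.
\end{theorem}

\begin{remark}
For supercritical oriented percolation in the plane, the survival probability is known to be infinitely differentiable~\cite{Du84}. For non-oriented Bernoulli percolation, analyticity was proved by Georgakopoulos and Panagiotis~\cite{GP}. We are not aware of an earlier proof of Theorem~\ref{thm:Zd}, even for $d=1$.
\end{remark}

We now describe the difficulty. By a classical principle going back to Bernstein, a function is analytic if it can be approximated within $e^{-cn}$ on the real axis by holomorphic functions of size $e^{Cn}$. The natural approximations here are expectations at time $n$. They converge exponentially fast, as we show by making the restart coupling of Galves and Presutti~\cite{GaPr} quantitative; that coupling is also used in~\cite{AR,Te}. But these expectations depend on about $n^2$ marks of the graphical construction, so the obvious bound for complex parameters is $e^{Cn^2}$. Looking only at the healthy regions that matter does not help, because a healthy region of area $k^2$ costs only $e^{-ck}$.

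Following the idea of~\cite{GP}, we work with interfaces made of renormalized blocks and use inclusion--exclusion. In an oriented model there is a further obstacle. Whether the surroundings of a healthy region are infected depends on marks far in the past, so an interface is not a local event. We expand this condition in turn. The expansion creates new healthy regions, at a distance from the earlier ones, and each of them must be paid for with new bad blocks, in the manner of Toom's contour argument~\cite{To}. This recursion is Lemma~\ref{lem:main}, the main new step of the paper.

Section~\ref{sec:notation} fixes the notation and lists what we use from~\cite{AR}. In Section~\ref{sec:approx} we derive Theorem~\ref{thm:theta} and the analyticity of the curve from two propositions. The first concerns real parameters and is proved in Section~\ref{sec:real}. The second concerns complex parameters and is proved in Sections~\ref{sec:complex} and~\ref{sec:boundary}. Section~\ref{sec:slope} finishes the proof of Theorem~\ref{thm:curve}, Section~\ref{sec:Zd} proves Theorem~\ref{thm:Zd}, and Section~\ref{sec:open} lists what remains open.

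\section{Terminology, definitions and notation}\label{sec:notation}

Unless otherwise stated, time is rescaled so that the internal rate is $1$. The recovery rate and the external rate become
\[
\delta=1/\lambda_i,\qquad \mu=\lambda_e/\lambda_i,
\]
and the speed becomes $v(\delta,\mu)=\alpha/\lambda_i$. Put $\delta_c=1/\lambda_c$ and $\mu_*(\delta)=\delta\,\lambda_*^e(1/\delta)$, so that $\mu_*(\delta)<1$ for $0<\delta<\delta_c$. We also allow $\delta=0$. In that case $(r_t)$ is a Poisson process and $v(0,\mu)=\mu$. Positive constants $C$ and $c$ may change from line to line.

The graphical construction is defined for all real times. Each site carries recovery marks at rate $\delta$, coupled monotonically in $\delta$. Each oriented edge carries a unit-intensity Poisson process of arrows on $\R\times(0,\infty)$, whose second coordinate is a label. An arrow is \emph{open} if its label is at most $1$. Internal infections use open arrows, and external infections use arrows with label at most $\mu$. An \emph{open path} is a right-continuous trajectory that jumps only along open arrows and meets no recovery mark after its starting time. We write $p\to q$ if $p=q$ or there is an open path from $p$ to $q$. A \emph{chain} of open arrows is defined in the same way, but ignores the recovery marks.

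We use three processes, all built from these marks.
\begin{itemize}
\item $\xi^A_t$ is the standard contact process started from $A$. We put $l^k_t=\min\xi_t^{[-k,\infty)}$ and $l_t=l^0_t$.
\item $\zeta_t$ is the boundary modified process started from $\{0\}$, and $\tau$ is its extinction time.
\item $\eta^A_t$, for $A$ bounded above, is the \emph{one-sided process}, in which only the infection to the right of the rightmost site is external. For infinite $A$ this is the boundary modified process, so $r_t=\max\eta_t^{\Z_-}$.
\end{itemize}

\begin{lemma}\label{lem:paths}
The following hold almost surely.
\begin{enumerate}
\item[(a)] If $\mu\leq1$, then $\eta^A_t$ can only grow when $A$ is enlarged, $\delta$ is decreased, or $\mu$ is increased, even to a value above $1$.
\item[(b)] If $B$ is finite and $A\cap[\min B,\infty)=B$, then $\eta^A_t\cap[\min\eta^B_t,\infty)=\eta^B_t$ while $\eta^B$ is alive.
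\item[(c)] While $\eta^A$ is alive, no open path leaves the set $\eta^A_t\cup(\max\eta^A_t,\infty)$. While $\zeta$ is alive, no open path leaves the set $\zeta_t\cup(\Z\setminus[\min\zeta_t,\max\zeta_t])$.
\item[(d)] If $\eta^{[-k,0]}$ dies at time $t$, then $r_t<l^k_t$.
\item[(e)] Let $\eta'$ be the one-sided process from $\Z_-$ with external rate $\mu\wedge1$, and let $\eta''$ be its mirror version, started from $\Z_+$. If $\tau<\infty$, then $\max\eta'_\tau<\min\eta''_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a)--(c) are checked one mark at a time. For (a), an arrow used by the smaller process is open, and if it is external for the larger process, then it is external for the smaller one too. For (b), sites to the left of $\min\eta^B_t$ can only infect sites up to $\min\eta^B_t$. For (c), an open arrow from the set to its complement starts at an infected site and is internal, so it is used. Moreover, the set loses a site only through a recovery mark at that site.

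For (d), let $x$ be the last infected site. By (b) and (c), $r_{t-}=x\leq l^k_{t-}$, and the recovery mark at $(x,t)$ gives $r_t<x<l^k_t$. For (e), the argument used for (a) shows that $\eta'_s\subseteq\zeta_s\cup(-\infty,\min\zeta_s)$ for $s<\tau$. The mirror inclusion holds for $\eta''$, and we conclude as in (d).
\end{proof}

We will use the following results of Andjel and Rolla~\cite{AR}. They are stated for $0<\delta<\delta_c$.
\begin{enumerate}
\item[(R1)] For $0<\mu\leq1$, the speed $v$ exists and $r_t/t\to v$ a.s.\ (Lemma~3.4). Moreover, $v(\delta,\mu_*(\delta))=0$ (Theorem~7).
\item[(R2)] If $\mu_*(\delta)<\mu<\mu'\leq1$, then $v(\delta,\mu')-v(\delta,\mu)\geq\mu'-\mu$ (Proposition~3.8).
\item[(R3)] If $\mu=\mu_*(\delta)$, there is $\theta_*>0$ such that $\E[\max\eta_t^{A\cup\{x\}}]\geq\E[\max\eta^A_t]+\theta_*$ for all $t$, all infinite $A$ bounded above, and all $x>\max A$ (Lemmas~7.1 and~7.2).
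\item[(R4)] The configuration $\eta_t^{\Z_-}-r_t$ stochastically dominates the restriction to $\Z_-$ of the upper invariant measure of the standard process (Lemma~4.2).
\end{enumerate}
By (R1) and (R2), $v>0$ when $\mu_*(\delta)<\mu\leq1$. In particular, the speed $a(\delta)=v(\delta,1)$ of the standard process is positive on $[0,\delta_c)$.

\section{Analyticity through approximation}\label{sec:approx}

We begin with the form of Bernstein's principle that we need.

\begin{lemma}\label{lem:bernstein}
Let $p\in[0,\infty)^2$ and let $g_n$ be entire functions on $\mathbb C^2$. Suppose that $|g_n|\leq e^{Cn}$ on a complex neighborhood of $p$, and that $|g_n-g|\leq Ce^{-cn}$ on a neighborhood of $p$ in $[0,\infty)^2$, with neither neighborhood depending on $n$. Then $g$ agrees near $p$ with a function that is holomorphic near $p$. The same holds in one variable.
\end{lemma}

\begin{proof}
Let $u$ be holomorphic near the disc $|z|\leq\varepsilon$, with $|u|\leq m_1$ on the disc and $|u|\leq m_0\leq m_1$ on $[0,\varepsilon]$. The two-constants theorem~\cite[\S4.3]{Ra}, applied in the slit disc, gives $|u(z)|\leq m_0^hm_1^{1-h}$ for $|z|\leq\varepsilon'$, where $h\uparrow1$ as $\varepsilon'\downarrow0$. Apply this to $g_{n+1}-g_n$ in each variable in turn. On a smaller polydisc around $p$ we obtain
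\[
|g_{n+1}-g_n|\leq Ce^{-ch^2n+C(1-h^2)n}.
\]
This is summable when $h$ is close to $1$, so $g_n$ converges uniformly on that polydisc.
\end{proof}

Fix a large constant $R$. Let $E_n$ be the event that $(r_t)$ makes at most $Rn$ jumps to the right during $[0,n+1]$ and $r_{n+1}\geq-Rn$. On $E_n$, the path $(r_t)_{t\leq n+1}$ stays in $[-2Rn,Rn]$ and has total variation at most $3Rn$. Define
\[
F_n=(r_{n+1}-r_n)\1_{E_n},\qquad
G_n=\1\{\tau>n,\text{ and $\zeta$ has at most $Rn$ external infections by time $n$}\}.
\]
Let $\cP=\{(\delta,\mu):0<\delta<\delta_c,\ \mu\geq\mu_*(\delta)\}\cup\{(0,0)\}$.

\begin{proposition}\label{prop:real}
Let $p\in\cP$ and let $R$ be large. On a neighborhood of $p$ in $[0,\infty)^2$, the speed $v$ exists and $|\E F_n-v|\leq Ce^{-cn}$ uniformly. If $p$ corresponds to a point of $\cU$, then also $|\E G_n-\theta|\leq Ce^{-cn}$ uniformly near $p$.
\end{proposition}

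We prove this in Section~\ref{sec:real}.

\begin{proposition}\label{prop:complex}
Let $p\in\cP$. There are entire functions $f_n$ and $g_n$ of $(\delta,\mu)$, bounded by $e^{Cn}$ on a fixed complex neighborhood of $p$, such that $|f_n-\E F_n|\leq e^{-n}$ and $g_n=\E G_n$ for all $\delta,\mu\geq0$.
\end{proposition}

We prove this in Section~\ref{sec:boundary}.

\begin{proof}[Proof of Theorem~\ref{thm:theta} and of the analyticity in Theorem~\ref{thm:curve}]
By the two propositions and Lemma~\ref{lem:bernstein}, $\theta$ is analytic on $\cU$, and $v$ extends analytically to a neighborhood in $\R^2$ of every point of $\cP$. This proves Theorem~\ref{thm:theta}.

Put $\mu_*(0)=0$. By Theorem~A and (R1), $\mu_*$ is continuous on $[0,\delta_c)$ and $v(\delta,\mu_*(\delta))=0$. At these points $\partial_\mu v\geq1$. This follows from (R2) if $\delta>0$, and from $v(0,\mu)=\mu$ if $\delta=0$. By the implicit function theorem, $\mu_*$ is analytic on $[0,\delta_c)$, including at $0$. Hence so is $\lambda_*^e(1/\delta)=\mu_*(\delta)/\delta$.
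\end{proof}

\section{Exponential convergence for real parameters}\label{sec:real}

In this section we prove Proposition~\ref{prop:real}. The first step is a large deviation bound which holds on both sides of the critical curve.

\begin{lemma}\label{lem:LD}
Let $0\leq\delta_0<\delta_c$ and $\mu_0\leq1$, with $\mu_0\geq\mu_*(\delta_0)$. Let $w<v_0:=v(\delta_0,\mu_0)$. There are $\varepsilon,C,c>0$ such that, whenever $\delta\leq\delta_0+\varepsilon$ and $\mu\geq\mu_0-\varepsilon$,
\[
\Pb(r_s\leq ws-k\text{ for some }s\geq t)\leq Ce^{-c(t+k)}\qquad\text{for all }t,k\geq0.
\]
\end{lemma}

\begin{proof}
Write $a=a(\delta_0)$. Since $v_0\geq0>-a$, we may assume that $w>-a$. Fix $-a<w_2<w<w_1<v_0$. We first work at the parameters $(\delta_0,\mu_0)$.

We have $r_t/t\to v_0$ and $l_t/t\to-a$. So, for large $k$, with positive probability $l^k_t\leq w_2t-k/2\leq r_t$ for all $t$. By Lemma~\ref{lem:paths}(d), $\eta^{[-k,0]}$ then survives. As $\Pb(\eta^{\{0\}}_1=[-k,0])>0$, the process $\eta^{\{0\}}$ also survives with positive probability.

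For large $T$, put $I=[-\sqrt T,0]$ and $x_i=\lfloor w_iT\rfloor$. Let $Y_t$ be the set of sites $x$ such that $(x,t)$ is reached by an open path from time $t-T$. Let $\cG$ be the event that
\begin{enumerate}
\item[(i)] during $[-T,T]$, no chain of open arrows joins $[-2T,2T]$ and the complement of $[-5T,5T]$, in either direction;
\item[(ii)] for $i=1,2$, the set $Y_T\cap(x_i+I)$ is non-empty and contained in $\eta_T^{Y_0\cap I}$.
\end{enumerate}
This event is determined by the marks in $[-6T,6T]\times[-T,T]$.

We claim that $\Pb(\cG)\to1$. This is clear for (i), and for the non-emptiness in (ii), since $Y_T$ contains a stationary ergodic set of positive density. For the inclusion, let $x\leq0$ be the largest site such that $(x,0)$ has an infinite backward open path and $\eta^{\{x\}}$ survives. Such a site exists by ergodicity and the independence of past and future, and it belongs to $Y_0\cap I$ for large $T$. By Lemma~\ref{lem:paths}(b), $\max\eta_T^{\{x\}}/T\to v_0$. By Lemma~\ref{lem:paths}(c), $\eta_T^{\{x\}}$ contains every site of $\xi_T^{[x,\infty)}$ up to $\max\eta_T^{\{x\}}$. Since paths cannot cross without meeting, $\xi_T^{[x,\infty)}$ contains every site of $Y_T$ to the right of $\min\xi_T^{[x,\infty)}$, and this minimum is $-aT+o(T)$. Lemma~\ref{lem:paths}(a) now gives the claim.

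Fix $T$ so that $\Pb(\cG)$ is close to $1$. Since $\cG$ is local, the same is true at $(\delta_0+\varepsilon,(\mu_0-\varepsilon)^+)$ for small $\varepsilon$. By Lemma~\ref{lem:paths}(a), it suffices to prove the lemma for this pair of parameters.

Consider the points $(y,jT)$ with $y\in jx_1+(x_1-x_2)\Z$. Join such a point to $(y+x_1,(j+1)T)$ and $(y+x_2,(j+1)T)$ if the translate of $\cG$ by $(y,jT)$ occurs. This is an oriented percolation whose range of dependence is bounded uniformly in $T$. Suppose that $(y,jT)$, with $j\geq1$, is reached from $\Z_-\times\{0\}$. By induction, $\eta^{\Z_-}_{jT}\supseteq Y_{jT}\cap(y+I)\neq\emptyset$, so $r_{jT}\geq y-\sqrt T$.

Take $w'\in(w,w_1)$. By~\cite{LSS} and the contour estimates for the edge of highly supercritical oriented percolation~\cite[\S\S10--11]{Du84}, if $\Pb(\cG)$ is close enough to $1$, then
\[
\Pb(r_{jT}\leq w'jT-k)\leq Ce^{-c(j+k)}.
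\]
For $s\in[(j-1)T,jT]$, the difference $r_{jT}-r_s$ is at most the number of jumps to the right in that interval, which is a Poisson variable. A union bound over $j\geq t/T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Let $p=(\delta_0,\mu_0)$ and $a=a(\delta_0)$. Apply Lemma~\ref{lem:LD} at $(\delta_0,\mu_0\wedge1)$ with $w=-a/2$, and apply its mirror version at $(\delta_0,1)$ with $w=a/2$. Let $\sigma$ be the extinction time of $\eta^{\{0\}}$. By Lemma~\ref{lem:paths}(d), uniformly on a bounded neighborhood of $p$,
\begin{equation}\label{eq:life}
\Pb(t\leq\sigma<\infty)\leq\Pb(r_s<l_s\text{ for some }s\geq t)\leq Ce^{-ct},
\qquad \Pb(\sigma=\infty)\geq c.
\end{equation}
The second bound is obtained as at the beginning of the previous proof, and $k$ can now be chosen uniformly. Lemma~\ref{lem:LD} and the Poisson bound on jumps to the right also give $\E[r_n^2]\leq Cn^2$ and, for large $R$, $\Pb(E_n^c)\leq Ce^{-cn}$.

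Let $A$ be infinite with $\max A=0$. Put $\sigma_0=0$. If $\sigma_j<\infty$, start a one-sided process at time $\sigma_j$ from the single site $\max\eta^A_{\sigma_j}$, and let $\sigma_{j+1}$ be the time at which it dies. By the strong Markov property, the joint law of these trials, each seen from its starting point, does not depend on $A$. By~\eqref{eq:life}, the last finite $\sigma_j$ exceeds $n$ with probability at most $Ce^{-cn}$. If it does not exceed $n$, then by Lemma~\ref{lem:paths}(b) the increment of $\max\eta^A_t$ over $[n,n+1]$ is a function of the trials. So the laws of this increment for any two choices of $A$ are within $Ce^{-cn}$ in total variation.

Write $\Delta_n=r_{n+1}-r_n$. By the Markov property at time $1$, the laws of $\Delta_n$ and $\Delta_{n+1}$ are within $Ce^{-cn}$ in total variation. The Cauchy--Schwarz inequality then gives $|\E\Delta_{n+1}-\E\Delta_n|\leq Ce^{-cn}$ and $|\E\Delta_n-\E F_n|\leq Ce^{-cn}$. Thus $\E\Delta_n$ converges exponentially fast. Its limit is $\lim\E[r_n]/n=v$, which proves the first assertion.

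If $p$ corresponds to a point of $\cU$, then $v(\delta_0,\mu_0\wedge1)>0$. Lemma~\ref{lem:LD} with $w=0$, together with Lemma~\ref{lem:paths}(e), gives $\Pb(n<\tau<\infty)\leq Ce^{-cn}$ near $p$. The number of external infections by time $n$ is dominated by a Poisson variable with mean $2\mu n$, and the second assertion follows.
\end{proof}

\section{Complex recovery rates}\label{sec:complex}

This section concerns the standard contact process on $\Z^d$, for any $d\geq1$, with infection rate $1$ and a fixed recovery rate $0\leq\delta_0<1/\lambda_c(\Z^d)$. Let $\sigma$ be the extinction time of $\xi^{\{0\}}$. There are $b,C,c>0$ such that
\begin{gather}
\Pb(t<\sigma<\infty)\leq Ce^{-ct},\label{eq:in1}\\
\Pb\big(\sigma=\infty,\ x\in\xi_t^{\Z^d}\setminus\xi_t^{\{0\}}\big)\leq Ce^{-ct}\qquad\text{for }\|x\|_\infty\leq bt.\label{eq:in2}
\end{gather}
See~\cite{DG} for $d=1$, and~\cite{Du91,GM12,GM14} for general $d$. For $\delta_0=0$ both bounds are elementary.

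Let $T$ be a large integer and $L=\lfloor bT/4\rfloor$. A \emph{cell} is a set $(iL+[0,L)^d)\times[jT,(j+1)T)$, and we identify it with $(i,j)\in\Z^{d+1}$. Distances between cells are measured in the supremum norm on $\Z^{d+1}$, and a set of cells is \emph{connected} if it is connected by steps of length $1$. For a set of cells $H$, we write $H^k$ for the set of cells within distance $k$ of $H$. We identify a set of cells with the union of its elements.

A point $p$ of a cell $Q$ is \emph{forward-long} if $p\to q$ for some $q\notin Q^1$. It is \emph{backward-long} if $q\to p$ for some $q\notin Q^1$. Both properties are determined by the marks in $Q^2$. Let
\[
\cE=\{(0,2),\,(0,3),\,(e_1,2),\dots,(e_d,2)\}\subseteq\Z^{d+1}.
\]
Given $M\geq5$, a cell $Q$ is \emph{good} if, for every $s\in\cE$,
\begin{enumerate}
\item[(G1)] each of $Q$ and $Q+s$ contains a point that is both forward-long and backward-long;
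\item[(G2)] every forward-long point of $Q$ is joined to every backward-long point of $Q+s$ by an open path inside $Q^M$.
\end{enumerate}
Goodness is determined by the marks in $Q^M$.

\begin{lemma}\label{lem:good}
There is $M$ such that $\Pb(Q\text{ is good})\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The sites that lie on a doubly infinite open path at a given time form an ergodic set of positive density. So (G1) has probability tending to $1$.

A given site starts a chain of $k$ arrows within time $t$ with probability at most $(2dt)^k/k!$. Hence we can choose $\gamma\in(0,1)$ and $M\geq5$, independent of $T$, such that the following holds with probability tending to $1$. No open path inside $Q^5$ covers distance $L$ within time $\gamma T$, and no open path starting in $Q$ leaves $Q^M$ within time $4T$.

There are $O(T^{d+1})$ points of $Q^4$ with integer time coordinate. By~\eqref{eq:in1}, time reversal and a union bound, we may assume that each of them that has an open path of duration $\gamma T-1$, forwards or backwards, has an infinite one in the same direction. We may also assume that the event in~\eqref{eq:in2}, translated to any of these points, fails for all integers $t\in[T,4T]$ and all $\|x\|_\infty\leq bt$.

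Now let $p\in Q$ be forward-long and $q\in Q+s$ be backward-long. The paths showing this last at least $\gamma T$ before they leave $Q^1$ and $(Q+s)^1$, respectively. Follow them from $p$ and from $q$ to the nearest integer times. We find $(x,u)$ with an infinite forward path and $(x',u')$ with an infinite backward path, such that $p\to(x,u)$ and $(x',u')\to q$. Moreover, $T\leq u'-u\leq4T$ and $\|x'-x\|_\infty\leq4L\leq bT$. Therefore $(x,u)\to(x',u')$. The resulting path from $p$ to $q$ lasts less than $4T$, so it stays in $Q^M$.
\end{proof}

The next lemma is deterministic. Fix a realization $\omega$ of the marks and a finite set $X$ of space-time points. We assume that the marks and the points of $X$ occur at distinct times, none of which is an integer. For $J\subseteq X$, the realization $\omega\cup J$ has additional recovery marks at the points of $J$. Let $Z_\omega$ be the set of cells that are not good for $\omega$, and put
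\[
Z=Z_\omega\cup\{Q:Q^M\cap X\neq\emptyset\}.
\]
A cell outside $Z$ is good for every $\omega\cup J$. For a set $D$ of space-time points, let
\[
\cI_J(D)=\{q:\ p\to q\text{ in }\omega\cup J\text{ for some }p\notin D\}.
\]
This is the infected set when everything outside $D$ is kept infected. It decreases as $D$ increases.

Let $\Lambda=[-N,N)^d\times[0,N')$ be a box made of cells. Let $K$ be a finite connected set of cells containing the cell $o=(0,-1)$, and let $S\subseteq K$ be any set of points. An \emph{observable on $K$} is a function of $J\subseteq X$ of the form
\[
f(J)=\Phi\big(J\cap K,\ \cI_J(\Lambda\setminus S)\cap K\big).
\]

\begin{lemma}\label{lem:main}
There is a constant $C_0=C_0(d)$ with the following property. Every observable on $K$ is a linear combination of functions, each of which depends only on $J\cap\cA$ for some finite connected set of cells $\cA\supseteq K$ satisfying
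\begin{equation}\label{eq:dense}
|\cA|\leq C_0\big(|K|+|\cA\cap Z|\big).
\end{equation}
\end{lemma}

\begin{proof}
Given $J$, a cell is \emph{occupied for $D$} if it meets $\cI_J(D)$. It is \emph{full for $D$} if it is occupied and all its backward-long points belong to $\cI_J(D)$. Cells disjoint from $D$ are full, and a full cell remains full when $D$ is reduced. By (G1) and (G2),
\begin{equation}\label{eq:spread}
\begin{gathered}
\text{if $Q\notin Z$ is full, or contains a forward-long point of $\cI_J(D)$,}\\
\text{then $Q+s$ is full for every $s\in\cE$.}
\end{gathered}
\end{equation}

We expand in stages. Each stage has a bounded domain $D$, a connected set $O$ of cells disjoint from $D$, a finite non-empty set $B$ of cells, and a function $f$ of $J$.
\begin{itemize}
\item At the first stage, $D=\Lambda\setminus S$, the set $O$ is the complement of $\Lambda$, $B=K$, and $f$ is the observable. We put $K'=K$, and note that $K$ meets $O$.
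\item At later stages, $D$ is the complement of $O$, every cell of $B$ is within distance $3$ of $O$, and $f=\prod_{Q\in B}\1\{Q\text{ is not full for }D\}$. We put $K'=\emptyset$.
\end{itemize}
In both cases $O\cup K'$ is connected and contains $D^c$.

Let $H(J)$ consist of $B$ and of all cells that can be reached from $B$ by steps of length at most $9$ through cells that are not full for $D$. This set is finite, and all cells of $H(J)^9\setminus H(J)$ are full. Let $V(J)$ consist of $K'$ and the occupied cells of $H(J)^9$. Write
\begin{equation}\label{eq:split}
f=\sum_{(H,V)}f\cdot\1\{H(J)=H,\ V(J)=V\},
\end{equation}
keeping only the terms that do not vanish identically. Fix one of these terms. Note that $H^9\setminus H\subseteq V$. Put
\[
\Din=D\cap H^{10},\qquad \Dout=D\setminus H^6.
\]

\emph{Step 1: gluing.} Suppose that the cells at distance $8$ from $H$ are full for $\Din$, and that those at distance $9$ are full for $\Dout$. We claim that $\cI_J(D)=\cI_J(\Din)$ on $H^9$.

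Let $q\in\cI_J(\Din)\cap H^9$. An open path reaches $q$ either from $D^c$, in which case we are done, or from outside $H^{10}$. In the second case it passes through a backward-long point $q_1$ in a cell at distance $9$ from $H$. Thus $q_1\in\cI_J(\Dout)$. An open path reaches $q_1$ either from $D^c$ or from $H^6$. In the second case it passes through a backward-long point $q_2$ in a cell at distance $8$. Thus $q_2\in\cI_J(\Din)\cap H^9$, and we can start again from $q_2$.

Each round goes backwards in time and crosses from one cell of $H^9$ to another. Such crossings are possible at only finitely many times, so the procedure ends with a path from $D^c$. This proves the claim.

\emph{Step 2: factorization.} The event in~\eqref{eq:split} says that the cells of $H\setminus B$ are not full, the cells of $H^9\setminus H$ are full, and the occupied cells of $H\setminus K'$ are exactly those in $V$. Let $\phi(J)$ be the product of $f$ and the indicator of these conditions, both evaluated with $\Din$ in place of $D$. Then our term equals
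\begin{equation}\label{eq:factor}
\phi(J)\prod_{Q\in H^9\setminus H^8}\1\{Q\text{ is full for }\Dout\}.
\end{equation}
Indeed, if either expression is non-zero, then the hypotheses of Step~1 hold, since fullness is preserved when the domain is reduced. The two expressions then agree by Step~1.

Moreover, $\phi$ depends only on $J\cap V^2$. To see this, suppose that $\phi(J)\neq0$ and that $J'$ agrees with $J$ on $V^2$. The set $\cI_J(\Din)$ avoids $H\setminus V$. Take a path that starts outside $\Din$, ends in $H^{10}$, and is open for $J$ or for $J'$. We may shorten it so that it stays in $H^{11}$. Up to and including its first visit to $H\setminus V$, if there is one, it lies in $V^2$. That part is therefore open for both $J$ and $J'$, and so there is no such visit. Hence $\cI_{J'}(\Din)=\cI_J(\Din)$. The backward-long points in the cells of $V$ are the same for $J$ and $J'$, and the cells of $H\setminus V$ are unoccupied for both. It follows that $\phi(J')=\phi(J)$.

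\emph{Step 3: size.} In this step and the next, fix $J$ for which our term is non-zero. Fullness and occupation refer to this $J$ and to $D$. No cell of $H\setminus K'$ is full. Put $z=|Z\cap V\cap H^3|$. We claim that
\begin{equation}\label{eq:size}
|V|\leq C(z+|K'|),\qquad C=C(d).
\end{equation}

Let $s\in\cE$. If $Q\notin H$ and $Q+s\in H\setminus K'$, then $Q$ is full and $Q+s$ is not. By~\eqref{eq:spread}, $Q\in Z\cap V\cap H^3$. As $H$ is finite,
\[
|H\triangle(H-s)|=2\,|(H-s)\setminus H|\leq2(z+|K'|).
\]
Every unit coordinate vector of $\Z^{d+1}$ is a difference of two elements of $\cE$. So the edge boundary of $H$ has size at most $C(z+|K'|)$. The same bound holds for the number of cells within distance $9$ of both $H$ and $H^c$, and these include all of $V\setminus H$.

Now let $Q\in H$ be occupied, and take an open path from $D^c$ to $Q$. If it starts in $Q^1$, then $Q^1$ meets $O\cup K'$. Otherwise it contains a forward-long point of $\cI_J(D)$ in a cell $Q'$ at distance $2$ from $Q$. By~\eqref{eq:spread}, either $Q'\in Z\cap V\cap H^3$ or $Q'+(0,2)$ is full. Full cells, including those of $O$, lie in $K'\cup H^c$. So $Q$ is within distance $4$ of $K'$, of $H^c$, or of $Z\cap V\cap H^3$. This proves~\eqref{eq:size}.

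\emph{Step 4: connectivity.} Let $H_0$ be a component of $H$ for steps of length at most $9$. We claim that $V\cap H_0^9$ is connected.

The sets $A_1=H_0^8$ and $A_2=(H_0\setminus V)^c$ cover $\Z^{d+1}$, and $A_1$ is connected. So is $A_2$. Indeed, every occupied cell is joined to $O\cup K'$ through occupied cells, so the occupied cells together with $K'$ form a connected subset of $A_2$. Any other cell of $A_2$ is outside $H_0$. It is joined within $H_0^c$ to a cell at distance $1$ from $H_0$, which is full and hence occupied.

Euclidean space is unicoherent: two closed connected sets that cover it have a connected intersection~\cite[\S57]{Ku}. Apply this to the unions of the closed unit cubes centered at the points of $A_1$ and of $A_2$. We find that $A_2\cap A_1^1$ is connected, and this set equals $V\cap H_0^9$.

At the first stage there is only one component, so $V$ is connected and contains $K$.

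\emph{Step 5: iteration.} Expand the product in~\eqref{eq:factor} as
\[
\sum_{B'\subseteq H^9\setminus H^8}(-1)^{|B'|}\prod_{Q\in B'}\1\{Q\text{ is not full for }\Dout\}.
\]
For $B'=\emptyset$ we stop. For every other $B'$ we begin a new stage, with $\Dout$, $O\cup H^6$ and $B'$ in place of $D$, $O$ and $B$. This is a legitimate stage. The set $O\cup H^6$ is connected, because each $H_0^6$ is connected and meets $O$. It is the complement of $\Dout$, because $K'\subseteq H$.

Finally, each $Q\in B'$ is within distance $3$ of a cell $Q'$ at distance exactly $6$ from $H$. This cell $Q'$ belongs to the current $V$. It is occupied for $\Dout$, so it also belongs to the connected set that Step~4 attaches, at the new stage, to the component containing $Q$. Every component at the new stage contains a cell of $B'$, so the union of the successive sets $V$ remains connected.

After the first stage, $H$ consists of cells that are not full, so it is contained in the current domain. Thus the domain shrinks at each of these stages, and the expansion terminates. For the same reason, the sets $H$ of different stages are at distance at least $7$ from each other, so the sets $H^3$ are disjoint.

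We have written the observable as a linear combination of products $\phi_1\cdots\phi_k$, associated with pairs $(H_1,V_1),\dots,(H_k,V_k)$. Such a product depends only on $J\cap\cA$, where $\cA=(V_1\cup\dots\cup V_k)^2$. This set is connected and contains $K$. Summing~\eqref{eq:size} over the stages, and using that the sets $H_j^3$ are disjoint, we obtain~\eqref{eq:dense}.
\end{proof}

We can now bound expectations at complex recovery rates. Write $\E_\delta$ for expectation when the recovery rate is $\delta$.

\begin{proposition}\label{prop:peierls}
There are $T,\varepsilon,C>0$, depending only on $d$ and $\delta_0$, such that the following holds for every box $\Lambda$ and every $m\geq1$. Let $F$ be a measurable function of the open arrows and of the recovery marks in $\Lambda$, with $|F|\leq1$. Suppose that, for almost all $\omega$ and $X\subseteq\Lambda$, the map $J\mapsto F(\omega\cup J)$ is a linear combination of observables on sets of at most $m$ cells. Then $\delta\mapsto\E_\delta F$ extends to an entire function, and
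\[
|\E_\delta F|\leq e^{Cm}\qquad\text{for complex $\delta$ with }|\delta-\delta_0|\leq\varepsilon.
\]
\end{proposition}

\begin{proof}
Conditioning on the number of recovery marks in $\Lambda$ shows that the function is entire. For $z\geq0$, we obtain rate $\delta_0+z$ by adding a Poisson process of rate $z$ in $\Lambda$. Conditioning on the number of added points, and multiplying out the series for $e^{-z\operatorname{vol}(\Lambda)}$, we get the Taylor expansion
\begin{equation}\label{eq:taylor}
\E_{\delta_0+z}F=\sum_{k\geq0}\frac{z^k}{k!}\int_{\Lambda^k}\E_{\delta_0}\big[\widehat F_\omega(\{y_1,\dots,y_k\})\big]\,dy,
\qquad
\widehat F_\omega(X)=\sum_{J\subseteq X}(-1)^{|X\setminus J|}F(\omega\cup J).
\end{equation}
Here the integral is over $k$-tuples of points of $\Lambda$. Being an identity between entire functions, \eqref{eq:taylor} holds for all complex $z$.

The alternating sum annihilates every function of $J$ that does not depend on some element of $X$. So, by Lemma~\ref{lem:main}, $\widehat F_\omega(X)=0$ unless $X$ is contained in a connected set $\cA\ni o$ with
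\[
|\cA|\leq C_0\big(m+|\cA\cap Z_\omega|+M'|X|\big),\qquad M'=(2M+1)^{d+1}.
\]
Also $|\widehat F_\omega(X)|\leq2^{|X|}$. Hence, for every $\beta>0$,
\[
|\widehat F_\omega(X)|\leq2^{|X|}\sum_{\cA\ni o}\1\{X\subseteq\cA\}\,
e^{\beta C_0(m+|\cA\cap Z_\omega|+M'|X|)-\beta|\cA|},
\]
where the sum is over finite connected sets. A cell has volume $L^dT$, so inserting this in~\eqref{eq:taylor} gives
\[
|\E_{\delta_0+z}F|\leq e^{\beta C_0m}\sum_{\cA\ni o}e^{-\beta|\cA|}\;
\E_{\delta_0}\big[e^{\beta C_0|\cA\cap Z_\omega|}\big]\;
\exp\big(2|z|e^{\beta C_0M'}L^dT\,|\cA|\big).
\]

There are at most $e^{\kappa s}$ connected sets of $s$ cells containing $o$, for some $\kappa=\kappa(d)$. Take $\beta=\kappa+3$. The cells split into $M''=(2M+3)^{d+1}$ classes, within each of which the goodness events are independent. By H\"older's inequality, the expectation above is at most $(1+qe^{\beta C_0M''})^{|\cA|}$, where $q$ is the probability that a cell is not good. By Lemma~\ref{lem:good}, we can fix $T$ so that this is at most $e^{|\cA|}$. We then fix $\varepsilon$ so that the last factor is at most $e^{|\cA|}$ for $|z|\leq\varepsilon$. The sum over $\cA$ is now at most $\sum_{s\geq1}e^{-s}<1$.
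\end{proof}

\section{Complex parameters at the boundary}\label{sec:boundary}

In this section we prove Proposition~\ref{prop:complex}. Once the trajectory of the edge is prescribed, what happens behind it is a standard contact process with a source along that trajectory. This is what allows us to apply Proposition~\ref{prop:peierls}.

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Let $p=(\delta_0,\mu_0)$, and take the cells given by Proposition~\ref{prop:peierls} for $d=1$. In this proof, external infections are produced by an independent Poisson clock of rate $\mu$ for each modified edge, instead of by labeled arrows. This does not change the law of the processes, and Lemma~\ref{lem:paths}(c) remains valid.

We start with $F_n$. Take a box $\Lambda=[-N,N)\times[0,N')$ with $N'>n+1$ and $N>2Rn+1$. Let $F_n'$ be defined as $F_n$, but for the process in which the sites below $-N$ are kept infected. Then $F_n'=F_n$ unless a chain of open arrows runs from $-N$ to $-2Rn$ during $[0,n+1]$. The probability of this does not depend on $(\delta,\mu)$. We choose $N$ so large that $f_n:=\E F_n'$ satisfies $|f_n-\E F_n|\leq e^{-n}$.

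Condition on the times $t_1<\dots<t_k$ at which the clock rings in $[0,n+1]$. Fix $\omega$ and $X$. As $J$ varies, the edge follows finitely many trajectories. Let $\rho$ be one of them that satisfies $E_n$, and put
\[
S=\{(\rho_t,t):0\leq t\leq n+1\},\qquad D=\Lambda\setminus S.
\]
Let $K$ consist of $o$ and of the cells that meet the graph of $\rho$ with its jumps filled in. The set $K$ is connected and, since $\rho$ has total variation at most $3Rn$, it has at most $Cn$ cells.

Suppose that the edge has followed $\rho$ up to time $t$. Then, on $(-\infty,\rho_t]$, the infected set coincides with the section of $\cI_J(D)$ at time $t$. One inclusion holds because every infection either uses an open arrow or creates a point of $S$. The other is Lemma~\ref{lem:paths}(c). By induction over the jumps, the edge follows $\rho$ throughout $[0,n+1]$ if and only if
\begin{enumerate}
\item[(i)] the times $t$ at which $\omega\cup J$ has a recovery mark at $(\rho_{t-},t)$ are exactly the times at which $\rho$ jumps to the left;
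\item[(ii)] at each such time, $\rho_t$ is the largest site below $\rho_{t-}$ that belongs to $\cI_J(D)$ just before time $t$.
\end{enumerate}
The indicator of these conditions is an observable on $K$. So $J\mapsto F_n'(\omega\cup J)$ is a linear combination of observables on sets of at most $Cn$ cells.

Since $|F_n'|\leq3Rn$, Proposition~\ref{prop:peierls} shows that $\E_\delta[F_n'\mid t_1,\dots,t_k]$ is entire in $\delta$, and is bounded by $e^{Cn}$ for $|\delta-\delta_0|\leq\varepsilon$, uniformly in the ringing times. Finally,
\[
f_n=e^{-\mu(n+1)}\sum_{k\leq Rn}\mu^k\int_{0<t_1<\dots<t_k<n+1}\E_\delta[F_n'\mid t_1,\dots,t_k]\,dt.
\]
This is entire in $(\delta,\mu)$, and its modulus is at most $e^{2|\mu|(n+1)+Cn}$ when $|\delta-\delta_0|\leq\varepsilon$.

The argument for $G_n$ is the same, with two clocks and two trajectories $\rho^-\leq\rho^+$. When $G_n=1$, both trajectories stay in $[-Rn,Rn]$, so no truncation is needed. Their inward jumps have total length at most the number of external infections, so their total variation is at most $2Rn$. We take $S$ to be the union of the two graphs. As long as the edges follow $\rho^-$ and $\rho^+$, Lemma~\ref{lem:paths}(c) shows that $\zeta_t$ is the section of $\cI_J(\Lambda\setminus S)$ restricted to $[\rho^-_t,\rho^+_t]$. Conditions (i) and (ii) are imposed on $\rho^+$, and their mirror images on $\rho^-$. This gives the required bound for $g_n=\E G_n$.
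\end{proof}

\section{Slope and expansion of the critical curve}\label{sec:slope}

To finish the proof of Theorem~\ref{thm:curve}, it remains to show that the derivative is negative and to compute the first two terms at infinity.

\begin{proof}[Proof that the derivative is negative]
We make the argument of~\cite[\S7]{AR} quantitative. In this proof we use the original time scale, in which internal infections use arrows with label at most $\lambda_i$. Let $\lambda_i>\lambda_c$ and $\lambda_e=\lambda_*^e(\lambda_i)$. We know that $\partial_{\lambda_e}\alpha\geq1$ at this point, so it suffices to show that $\partial_{\lambda_i}\alpha>0$.

Let $0<\varepsilon\leq1$, and let $A$ be infinite with $x=\max A<\infty$. Run the process from $A$ for one unit of time with internal rates $\lambda_i+\varepsilon$ and $\lambda_i$, using the same marks. This gives configurations $A'\supseteq A''$. Consider the recovery marks at $x$ and $x+1$, and the arrows with label at most $\lambda_i+\varepsilon$ that enter or leave one of these sites. With probability at least $c\varepsilon$, there are exactly four of these marks, in the following order:
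\begin{enumerate}
\item an arrow from $x$ to $x+1$ with label at most $\lambda_e$;
\item a recovery mark at $x$;
\item an arrow from $x+1$ to $x$ with label in $(\lambda_i,\lambda_i+\varepsilon]$;
\item a recovery mark at $x+1$.
\end{enumerate}
In that case $\max A'=x>\max A''$.

Let $h_t(A)=\E[\max\eta_t^A]$ for the parameters $(\lambda_i,\lambda_e)$. By monotonicity and (R3),
\[
\E[h_t(A')]\geq\E[h_t(A'')]+c\varepsilon\theta_*.
\]
Now start from $\Z_-$, use the internal rate $\lambda_i+\varepsilon$ up to time $k$ and the rate $\lambda_i$ afterwards, and let $m_k$ be the mean position of the edge at time $n$. The last display gives $m_{k+1}\geq m_k+c\varepsilon\theta_*$ for $k<n$. Summing over $k$, dividing by $n$ and letting $n\to\infty$, we obtain
\[
\alpha(\lambda_i+\varepsilon,\lambda_e)\geq\alpha(\lambda_i,\lambda_e)+c\varepsilon\theta_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the expansion]
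We return to the rescaled time and take $\mu=\mu_*(\delta)$, so that $\mu=O(\delta)$. Let $\Gamma_t$ be the distance between the two rightmost sites of $\eta_t^{\Z_-}$. The edge jumps by $+1$ at rate $\mu$ and by $-\Gamma_t$ at rate $\delta$. Since $v=0$,
\[
\lambda_*^e(1/\delta)=\frac{\mu}{\delta}=\lim_{n\to\infty}\frac1n\int_0^n\E[\Gamma_t]\,dt.
\]

For the lower bound, let $u(t)=\Pb(\Gamma_t\geq2)$. From $\Gamma_t=1$, the gap increases at rate at least $\delta$. From $\Gamma_t\geq2$, it returns to $1$ at rate at most $2+\mu+\delta$. Hence $u'\geq\delta(1-u)-(2+\mu+\delta)u$, and
\[
\liminf_t\E[\Gamma_t]\geq1+\frac{\delta}{2+\mu+2\delta}=1+\frac\delta2+O(\delta^2).
\]

For the upper bound, let $q_k$ be the probability that $k$ given consecutive sites are healthy under the upper invariant measure of the standard process. By (R4), $\E[\Gamma_t]\leq1+\sum_{k\geq1}q_k$. For $\delta<1/4$, this measure dominates the product measure with density $1-4\delta$, by a theorem of Liggett and Steif~\cite{LS}. So $q_k\leq(4\delta)^k$. Stationarity at one site gives $\delta(1-q_1)=2(q_1-q_2)$, and thus $q_1\leq\delta/2+q_2$. Therefore $\E[\Gamma_t]\leq1+\delta/2+O(\delta^2)$. This completes the proof of Theorem~\ref{thm:curve}.
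\end{proof}

\section{The standard contact process on $\Z^d$}\label{sec:Zd}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Fix $0<\delta_0<1/\lambda_c(\Z^d)$. Let $F$ be the indicator that $(0,n)$ is reached by an open path from outside $\Lambda$, where $\Lambda$ has height greater than $n$. Then $J\mapsto F(\omega\cup J)$ is an observable, with $S=\emptyset$, on the column of at most $n+2$ cells that joins $o$ to the cell containing $(0,n)$. By Proposition~\ref{prop:peierls}, $g_n(\delta)=\E_\delta F$ is entire and is bounded by $e^{Cn}$ on a fixed complex neighborhood of $\delta_0$.

If $\Lambda$ is wide enough, then for all $\delta\geq0$ the value $g_n(\delta)$ is within $e^{-n}$ of $\Pb(0\in\xi_n^{\Z^d})$. By duality, this probability equals $\Pb(\sigma>n)$. The constants in~\eqref{eq:in1} are uniform on compact intervals of supercritical parameters~\cite[Proposition~5]{GM12}. So $|g_n(\delta)-\Pb(\sigma=\infty)|\leq Ce^{-cn}$ for real $\delta$ near $\delta_0$, and Lemma~\ref{lem:bernstein} concludes the proof.
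\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Our estimates degenerate as $\lambda_i\downarrow\lambda_c$, and we have not determined how the critical curve approaches $(\lambda_c,\lambda_c)$. Is its tangent there vertical?
\item Does the restriction of $\theta$ to $\cU$ continue analytically across the critical curve, with a simple zero on it?
\item Andjel and Rolla~\cite{AR} ask whether the critical contact process on $\Z$ still dies out when its rates are changed at finitely many sites. Our method needs a supercritical internal rate and does not address this question.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AR} E.~Andjel and L.~T.~Rolla. On the one-dimensional contact process with enhancements. arXiv:2312.02059.

\bibitem{Du84} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{Du91} R.~Durrett. The contact process, 1972--1989. In \emph{Mathematics of Random Media}, Lectures in Appl. Math. 27, Amer. Math. Soc., 1991, 1--18.

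\bibitem{DG} R.~Durrett and D.~Griffeath. Supercritical contact processes on $\Z$. \emph{Ann. Probab.} 11 (1983), 1--15.

\bibitem{DS} R.~Durrett and R.~B.~Schinazi. Boundary modified contact processes. \emph{J. Theoret. Probab.} 13 (2000), 575--594.

\bibitem{GaPr} A.~Galves and E.~Presutti. Edge fluctuations for the one-dimensional supercritical contact process. \emph{Ann. Probab.} 15 (1987), 1131--1145.

\bibitem{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.

\bibitem{GM14} O.~Garet and R.~Marchand. Large deviations for the contact process in random environment. \emph{Ann. Probab.} 42 (2014), 1438--1479.

\bibitem{GP} A.~Georgakopoulos and C.~Panagiotis. Analyticity of the percolation density $\theta$ in all dimensions. arXiv:2001.09178.

\bibitem{He} A.~Heeszel. Limiting speed and fluctuations for the boundary modified contact process. arXiv:2512.04431.

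\bibitem{Ku} K.~Kuratowski. \emph{Topology}, Vol.~II. Academic Press, 1968.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{LS} T.~M.~Liggett and J.~E.~Steif. Stochastic domination: the contact process, Ising models and FKG measures. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 223--243.

\bibitem{Ra} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Te} C.~Terra. The modified boundary contact process: invariant measures and critical extinction. arXiv:2503.09732.

\bibitem{To} A.~L.~Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
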